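\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ms}{\mathcal S}
\newcommand{\mb}{\mathcal B}
\newcommand{\mz}{\mathcal Z}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}

\begin{document}

\title{All Sets of Signatures of Real Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11E76, 15A21}
\begin{abstract}
A signature of a real form of degree $2s$ is a minimal pair $(a,b)$ such
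that the form is a combination of $2s$-th powers of real linear forms with
$a$ positive and $b$ negative coefficients. Reznick showed that a binary
quartic has one signature and that a binary sextic may have two. We
determine, in every even degree, which sets occur as the set of signatures
of a binary form, and which occur on an open set. The largest number of
signatures is $\lceil s/2\rceil$. We deduce that the Law of Inertia holds
in $n$ variables and degree $2s$ exactly when $n=1$, $s=1$ or
$(n,2s)=(2,4)$.
\end{abstract}
\maketitle

\section{Introduction and Overview}

Write $F_{n,d}$ for the space of real forms of degree $d$ in $n$ variables.
Every $p\in F_{n,2s}$ has {\it representations}
\begin{equation}\label{E:rep}
p=\sum_{j=1}^r \la_j\ell_j^{2s},\qquad 0\ne\la_j\in\mathbb R,\quad
0\neq\ell_j\in F_{n,1}.
\end{equation}
We use the vocabulary of Reznick \cite{R2}. The {\it badge} of
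\eqref{E:rep} is the pair $(a,b)$, where $a$ of the $\la_j$ are positive
and $b$ are negative. The representation is {\it honest} if no two $\ell_j$
are proportional, and $\mb(p)$ is the set of badges of honest
representations of $p$. We write $(a,b)\preceq(c,d)$ when $a\le c$ and
$b\le d$. The minimal elements of $\mb(p)$ are the {\it signatures} of $p$,
and they form the set $\ms(p)$. The least possible $r$ is the {\it length},
or real rank, of $p$. We allow the empty representation of $p=0$. Note that
collecting proportional terms makes a representation honest and does not
increase either entry of its badge.

Sylvester's Law of Inertia says that a quadratic form has only one
signature. The main result of \cite{R2} is that this remains true in
$F_{2,4}$ and is false in $F_{2,6}$; for instance,
\[
\ms(x^5y+xy^5)=\{(2,3),(3,2)\}.
\]
Reznick conjectured that uniqueness fails in all higher degrees. He also
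asked whether a form can have more than two signatures, whether two
signatures of one form can have different sums $a+b$, and whether
uniqueness can fail throughout an open set \cite[\S5]{R2}.

Later work on real binary forms has concentrated on the length. Blekherman
\cite{B} proved a conjecture of Comon and Ottaviani \cite{CO}, which in
degree $2s$ says that each length from $s+1$ to $2s$ occurs on an open set.
The forms of maximal length were characterized by Causa and Re \cite{CR}
and by Blekherman and Sinn \cite{BS}, and the boundaries between the typical
lengths were studied by Brambilla and Staglian\`o \cite{BrS}. Counts of
positive and negative coefficients are used in \cite{BBO,MMSV} to study the
lengths of ternary forms. We know of no earlier answer to the three
questions above.

In this paper we find all the sets $\ms(p)$ for $p\in F_{2,2s}$, for every
$s$. Apart from the singletons $\{(s+1,0)\}$, $\{(0,s+1)\}$ and $\{(a,b)\}$
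with $a+b\le s$, they are exactly the non-empty sets $\ms$ of pairwise
incomparable pairs which satisfy
\begin{equation}\label{E:cond}
\ms\subseteq\{0,1,\dots,s\}^2,\qquad
\min_{(a,b)\in\ms}a+\min_{(a,b)\in\ms}b\ \ge\ s+1.
\end{equation}
The necessity of these conditions comes from \cite{R2}. Our contribution is
that there is no other restriction, and that every such set $\ms$ satisfying
\eqref{E:cond} occurs on an open set of forms. This proves Reznick's
conjecture and answers each of the three questions affirmatively. On taking
$\ms$ to be a singleton, one also recovers Blekherman's theorem in even
degree.

Section two collects the known facts that we need. In section three we
study the real directional derivatives which turn a form into a
semidefinite quadratic. Section four contains the classification (Theorem
\ref{T:main}), and the resulting sharp bounds on the number of signatures
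and on their sums (Corollary \ref{C:count}). In section five we show that
$\ms(p)$ determines $\mb(p)$ (Theorem \ref{T:badges}), and we use a binary
octic to disprove the Law of Inertia for ternary quartics. This settles the
Law in every $F_{n,2s}$ (Theorem \ref{T:nary}). Some remaining questions
are listed in section six.

\section{Tools from the literature}

For binary forms $p=\sum_j\binom{2s}j a_jx^{2s-j}y^j$ and
$f=\sum_j c_jx^{2s-j}y^j$, let $[p,f]=\sum_j a_jc_j$. This is the classical
inner product, discussed at length in \cite{R1}, and
\begin{equation}\label{E:eval}
[(\al x+\be y)^{2s},f]=f(\al,\be).
\end{equation}
The {\it node} of $\al x+\be y$, or of a term $\la(\al x+\be y)^{2s}$, is
the point $\be/\al$ of the circle $\mathbb P=\mathbb R\cup\{\infty\}$. A
form $f$ vanishes at this node if $f(\al,\be)=0$. If $f$ has even degree,
its sign at a node is well defined.

Any $2s+1$ powers with distinct nodes are linearly independent, by
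Vandermonde's determinant. Taking orthogonal complements in \eqref{E:eval}
gives Sylvester's criterion \cite{S}, \cite[Thm.~2.3]{R2} in the following
shape.

\begin{theorem}[Sylvester]\label{T:syl}
A form $p\in F_{2,2s}$ is a linear combination of powers with nodes in a
given finite set if and only if $[p,f]=0$ for every $f\in F_{2,2s}$ which
vanishes on that set.
\end{theorem}

The next bound is established in the proof of \cite[Thm.~3.1(1)]{R2}.

\begin{theorem}[Reznick]\label{T:box}
If $p\in F_{2,2s}$ and $(a,b)\in\ms(p)$, then either $a,b\le s$, or $(a,b)$
is $(s+1,0)$ or $(0,s+1)$.
\end{theorem}

The following is a variant of \cite[Thm.~3.2]{R2}. We need it for
arbitrary badges, so we give a proof.

\begin{lemma}\label{L:two}
If $p\in F_{2,2s}$ has two honest representations with different sets of
summands, and their badges are $(a,b)$ and $(c,d)$, then $b+c\ge s+1$ and
$a+d\ge s+1$.
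\end{lemma}

\begin{proof}
Suppose $b+c\le s$. Then there is a non-negative $f\in F_{2,2s}$ whose
zeros in $\mathbb P$ are exactly the nodes of the negative terms of the
first representation and of the positive terms of the second. By
\eqref{E:eval}, the first gives $[p,f]\ge0$ and the second gives
$[p,f]\le0$. Equality forces $f$ to vanish at every node of both. Thus
there are at most $s$ nodes in all, and the representations coincide by
linear independence. The other inequality is symmetric.
\end{proof}

The next lemma is the usual tangent space argument of Terracini.

\begin{lemma}\label{L:open}
Suppose $p\in F_{2,2s}$, $(a,b)\in\mb(p)$ and $a+b\ge s+1$. Then
$(a,b)\in\mb(p')$ for all $p'$ near $p$, and $(c,d)\in\mb(p)$ whenever
$(a,b)\preceq(c,d)$.
\end{lemma}

\begin{proof}
Consider the derivative of $(\ell_j)\mapsto\sum_j\la_j\ell_j^{2s}$ at an
honest representation of $p$ with badge $(a,b)$. A form orthogonal to its
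image has a double zero at each of $a+b>s$ nodes, and so is zero. The
derivative is therefore onto, which gives the first assertion. Apply this
to $p'=p\mp\ep\ell^{2s}$, where $\ell$ has a new node and $\ep>0$ is small.
The other nodes move only slightly, so $(a+1,b),(a,b+1)\in\mb(p)$. Now
repeat.
\end{proof}

Our last tool is the Poincar\'e--Miranda theorem; see \cite{K}.

\begin{theorem}\label{T:PM}
Let $\Phi$ be a continuous map from a product of $m$ closed bounded
intervals to $\mathbb R^m$. Suppose that, for each $k$, the $k$-th component
of $\Phi$ is positive on one of the two faces perpendicular to the $k$-th
axis and negative on the other. Then $\Phi$ has a zero.
\end{theorem}

\section{Witnesses}

Let $\mz$ be the space of multisets of $2s-2$ points of $\mathbb P$. It is
compact, being the quotient of a product of circles by permutations. We
write unions of multisets additively, and always count points with
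multiplicity. For $Z\in\mz$, let $f_Z$ be a product of $2s-2$ real linear
forms whose zeros are the points of $Z$; it is determined up to a non-zero
scalar. The operator $f_Z(D)=f_Z(\partial_x,\partial_y)$ is a product of
directional derivatives, and the factor belonging to $\zeta\in Z$
annihilates the linear forms with node $\zeta$.

\begin{definition}
We call $Z\in\mz$ a {\it witness} for $q\in F_{2,2s}$ if the quadratic form
$f_Z(D)q$ is positive or negative semidefinite (possibly zero).
\end{definition}

If $q=\sum_j\la_j(\al_jx+\be_jy)^{2s}$, then
\begin{equation}\label{E:diff}
f_Z(D)q=\frac{(2s)!}2\sum_j\la_jf_Z(\al_j,\be_j)(\al_jx+\be_jy)^2.
\end{equation}
Hence $Z$ is a witness if the numbers $\la_jf_Z(\al_j,\be_j)$ are all
$\ge0$ or all $\le0$. In particular, if a multiset $G$ of $s-1$ points
contains the nodes of all the positive terms, or of all the negative terms,
then $2G$ is a witness. Also, by the chain rule, if $Z$ is a witness for
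$q(x,y)$ and $\tau>0$, then $Z/\tau=\{\zeta/\tau:\zeta\in Z\}$ is a witness
for $q(x,y/\tau)$.

\begin{lemma}\label{L:compact}
If $\mathcal O\subseteq\mz$ is open, then the forms all of whose witnesses
lie in $\mathcal O$ make up an open subset of $F_{2,2s}$.
\end{lemma}

\begin{proof}
The set of pairs $(q,Z)$ in which $Z$ is a witness for $q$ is closed, and
$\mz\setminus\mathcal O$ is compact.
\end{proof}

Directional derivatives and Rolle's theorem are used in \cite{CO} to bound
the length of a form with distinct real factors. We need to follow the
repeated factors through the same argument.

\begin{lemma}\label{L:rolle}
Suppose $0\ne q\in F_{2,2s}$ is a product of real linear forms and $Z$ is a
witness for $q$. Then $q$ has a linear factor of multiplicity $m\ge2$ whose
node occurs at least $2s-m$ times in $Z$.
\end{lemma}

\begin{proof}
Let $g$ be a product of real linear forms, and let $\partial$ be a
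directional derivative with $\partial g\ne0$. Then $\partial g$ is again a
product of real linear forms. Moreover, a factor $\ell$ of multiplicity
$\mu\ge2$ in $\partial g$ has multiplicity $\mu$ in $g$ if
$\partial\ell=0$, and $\mu+1$ otherwise. To see this, change variables so
that $\partial=\partial_x$. The same power of $y$ divides $g$ and
$\partial g$. By Rolle's theorem, the derivative of $g(x,1)$ has only real
zeros, and those which are not zeros of $g(x,1)$ are simple.

Now apply the factors of $f_Z(D)$ to $q$ one at a time. Suppose that the
last non-zero form appears after $k\le 2s-2$ steps. If $k<2s-2$, it is
annihilated by a directional derivative. If $k=2s-2$, it is a semidefinite
product of two real linear forms. In either case it is a multiple of some
$\ell^{2s-k}$. Suppose that $i$ of the first $k$ derivatives annihilate
$\ell$. Working backwards, we find that $\ell$ has multiplicity
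$m=(2s-k)+(k-i)=2s-i\ge2$ in $q$, and its node occurs at least $i$ times
in $Z$.
\end{proof}

The next lemma lets us use bounds on both entries of a badge at once.

\begin{lemma}\label{L:path}
Let $G$ and $H$ be multisets of $s-1$ points. Suppose $q$ has a
representation, not necessarily honest, in which the positive terms have
their nodes in $G$ and the negative terms have their nodes in $H$. Then
$2G$ and $2H$ are joined in $\mz$ by a path of witnesses for $q$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to join $2G$ to $G+H$. We keep one copy of $G$
fixed and move the points of the other copy, one at a time, to the points
of $H$. We begin with $f_Z\ge0$ and vary its linear factors continuously.

Suppose that the points already moved make up the submultiset $H_1$ of $H$.
Move the next point around $\mathbb P$ until it first meets a point of
$H-H_1$; if it is already at such a point, leave it there. During this
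motion, $f_Z$ vanishes on $G$ and on $H_1$, and the moving factor does not
change sign at any other point of $H$. Thus $f_Z=0$ on $G$ and $f_Z\ge0$ on
$H$ at all times, and $Z$ remains a witness by \eqref{E:diff}. After $s-1$
such moves, $Z=G+H$.
\end{proof}

\section{Sets of signatures}

We come to the main result.

\begin{theorem}\label{T:main}
Let $s\ge1$, and let $\ms$ be a non-empty set of pairwise incomparable
pairs of non-negative integers. Let $a_*$ and $b_*$ be the least first and
the least second coordinate occurring in $\ms$. There exists
$p\in F_{2,2s}$ with $\ms(p)=\ms$ if and only if one of the following holds.
\begin{enumerate}
\item $\ms=\{(a,b)\}$, where $a+b\le s$.
\item $\ms=\{(s+1,0)\}$ or $\ms=\{(0,s+1)\}$.
\item $\ms\subseteq\{0,1,\dots,s\}^2$ and $a_*+b_*\ge s+1$.
\end{enumerate}
The set $\{p\in F_{2,2s}:\ms(p)=\ms\}$ has non-empty interior in cases
{\rm(2)} and {\rm(3)}, and empty interior in case {\rm(1)}.
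\end{theorem}

It is convenient to encode the sets in case (3) by lattice paths. Put
\[
A=s-a_*,\qquad B=s-b_*,\qquad K=A+B\le s-1.
\]
Consider paths $(a_0,b_0),\dots,(a_K,b_K)$ from $(s,b_*)$ to $(a_*,s)$ in
which each step either lowers the first coordinate by one or raises the
second by one. Exactly one of these has $\ms$ as its set of minimal points:
it visits the points of $\ms$ in order, and between two consecutive ones it
goes first up and then left. We call it the {\it staircase} of $\ms$.

We record some consequences of the theorem before giving its proof.

\begin{corollary}\label{C:count}
Fix $s\ge1$.
\begin{enumerate}
\item There are $2^s+1+\binom{s+2}2$ different sets $\ms(p)$ with
$p\in F_{2,2s}$. Exactly $2^s+1$ of them occur on a non-empty open set.
\item The largest number of signatures of a form in $F_{2,2s}$ is
$\lceil s/2\rceil$, and it is attained on a non-empty open set.
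\item If $p\in F_{2,2s}$ has more than one signature, then each of them
satisfies $s+2\le a+b\le 2s-1$. For $s\ge3$, there is a non-empty open set
of forms which attain both bounds.
\end{enumerate}
\end{corollary}

\begin{proof}
For $0\le K\le s-1$, each of the $2^K$ sequences of $K$ steps belongs to
exactly one staircase. So case (3) of the theorem contains $2^s-1$ sets,
and (1) follows. If such a set has $k$ elements, then $k\le A+1$ and
$k\le B+1$, so $2k\le s+1$. Conversely, if $2k\le s+1$, then
$\{(s-i,s-k+1+i):0\le i<k\}$ is such a set. This proves (2). Finally, if
$|\ms|\ge2$, then $\ms$ contains neither $(a_*,b_*)$ nor $(s,s)$. This
gives the bounds in (3), and $\{(2,s),(s,s-1)\}$ attains both.
\end{proof}

\begin{example}\label{X:octic}
The sets of signatures of binary octics with more than one element are
\[
\begin{gathered}
\{(3,4),(4,3)\},\qquad\{(2,4),(3,3)\},\qquad\{(3,3),(4,2)\},\\
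\{(2,4),(4,3)\},\qquad\{(3,4),(4,2)\}.
\end{gathered}
\]
Three signatures first occur in degree ten, where they must be $(3,5)$,
$(4,4)$ and $(5,3)$.
\end{example}

We now fix $\ms$ as in case (3), with staircase $(a_i,b_i)$,
$0\le i\le K$, and construct the form $p$. The plan is to find forms
$p_0,\dots,p_K$, each differing from the next by a single power, and each
close to the same monomial on its own range of scales.

Let $V$ be the set of $k\in\{1,\dots,K\}$ with $a_k=a_{k-1}-1$, and let $U$
be the set of those with $b_k=b_{k-1}+1$. Put
\[
\begin{gathered}
A_i=s-a_i=|\{k\in V:k\le i\}|,\qquad B_i=s-b_i=|\{k\in U:k>i\}|,\\
M=2A+1,\qquad N=2s-M.
\end{gathered}
\]
The hypothesis $A+B\le s-1$ gives $N\ge2B+1$, and so
\begin{equation}\label{E:room}
2A_i<M,\qquad 2B_i<N\qquad(0\le i\le K).
\end{equation}
We use the basis $X_j=\binom{2s}{M+j}x^{N-j}y^{M+j}$, $-M\le j\le N$, of
$F_{2,2s}$, and let $\|q\|$ be the largest absolute value of a coordinate
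of $q$ in this basis. All sums over $j$ are confined to this range. For
real $u\ne0$ and $\tau>0$, let
\[
P(u)=u^{-M}(x+uy)^{2s}=\sum_ju^jX_j,\qquad
(T_\tau q)(x,y)=\tau^Mq(x,y/\tau).
\]
Then $T_\tau X_j=\tau^{-j}X_j$, $T_\tau P(u)=P(u/\tau)$ and
$\mb(T_\tau q)=\mb(q)$.

Say that $Z\in\mz$ is {\it low at} $\tau$ if at least $M$ of its points
satisfy $|\zeta|<\tau$, and {\it high at} $\tau$ if at least $N$ of its
points satisfy $\tau<|\zeta|\le\infty$. Both conditions are open in
$(Z,\tau)$. They exclude each other, because $M+N>2s-2$.

We choose three constants in turn. By Lemma \ref{L:rolle}, a witness for
$X_0$ contains $0$ at least $M$ times or $\infty$ at least $N$ times. By
Lemma \ref{L:compact}, there is $\ep\in(0,1)$ such that
\begin{equation}\label{E:near}
\|q-X_0\|<2\ep\ \implies\
\text{every witness for $q$ is low or high at $1$.}
\end{equation}
Next, define $c_j$ for $j\neq0$ by
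\[
\begin{aligned}
q_{\rm hi}&=\binom{2s}My^M\prod_{k=1}^N(x+k\eta y)=X_0+\sum_{j>0}c_jX_j,\\
q_{\rm lo}&=\binom{2s}Mx^N\prod_{k=1}^M(y+k\eta x)=X_0+\sum_{j<0}c_jX_j,
\end{aligned}
\]
where $\eta>0$ is so small that all $|c_j|<\ep$. The only possible repeated
factors of these forms are $y$ and $x$, respectively. So by Lemma
\ref{L:rolle}, every witness for $q_{\rm hi}$ is high at $1$, and every
witness for $q_{\rm lo}$ is low at $1$. Finally, using Lemma
\ref{L:compact}, choose $w>0$ so small that $Kw<\ep$ and every witness for
$q_{\rm hi}-KwX_0$ is high at $1$.

Now let $R>1$ be a large parameter, and put $t_k=R^{2k}$ for
$0\le k\le K+1$. For $0\le i\le K$, define
\begin{equation}\label{E:pi}
\begin{aligned}
p_i=X_0&+\sum_{j>0}c_jt_0^jX_j+\sum_{j<0}c_jt_{K+1}^jX_j\\
&+w\sum_{1\le k\le i}\ \sum_{j>0}t_k^jX_j
-w\sum_{i<k\le K}\ \sum_{j\le0}t_k^jX_j.
\end{aligned}
\end{equation}
Our form is
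\[
p=p_0+w\sum_{k\in U}P(t_k).
\]
Since $p_i-p_{i-1}=wP(t_i)$, we have
\begin{equation}\label{E:link}
p_i=p+w\sum_{k\in V,\ k\le i}P(t_k)-w\sum_{k\in U,\ k>i}P(t_k).
\end{equation}
Thus $p_i$ is obtained from $p$ by adding $A_i$ positive and $B_i$ negative
terms.

The effect of $T_\tau$ on \eqref{E:pi} is to replace each $t_k$ by
$t_k/\tau$. If $t_i\le\tau\le t_{i+1}$, then every power $(t_k/\tau)^j$
which appears is at most $1$. Hence
\begin{equation}\label{E:close}
\|T_\tau p_i-X_0\|<2\ep\qquad(t_i\le\tau\le t_{i+1}).
\end{equation}
We also read off from \eqref{E:pi} that, as $R\to\infty$,
\begin{equation}\label{E:limits}
T_{t_0}p_0\to q_{\rm hi}-KwX_0,\qquad T_{t_{K+1}}p_K\to q_{\rm lo},\qquad
T_{Rt_i}p_i\to\kappa_iX_0,
\end{equation}
where $\kappa_i=1-(K-i)w>0$.

\begin{proposition}\label{P:lower}
For each sufficiently large $R$, there is a neighborhood of $p$ in which
every badge $(a,b)$ of every form satisfies $(a_i,b_i)\preceq(a,b)$ for
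some $i$.
\end{proposition}

\begin{proof}
We claim that for large $R$:
\begin{enumerate}
\item[(i)] every witness for $p_i$ is low at $t_i$ or high at $t_{i+1}$;
\item[(ii)] every witness for $p_0$ is high at $t_0$, and every witness for
$p_K$ is low at $t_{K+1}$.
\end{enumerate}
If $Z$ is a witness for $p_i$, then $Z/\tau$ is one for $T_\tau p_i$. By
\eqref{E:near} and \eqref{E:close}, $Z$ is low or high at each
$\tau\in[t_i,t_{i+1}]$. This interval is connected, so the same alternative
holds throughout, which proves (i). The first two limits in
\eqref{E:limits} and Lemma \ref{L:compact} give (ii).

Fix such an $R$. By Lemma \ref{L:compact} again, (i) and (ii) hold for the
forms $p_i'=p_i+(p'-p)$ whenever $p'$ is close enough to $p$. Take a
representation of $p'$ with badge $(a,b)$. Adding the terms in
\eqref{E:link} gives a representation of $p_i'$ with badge
$(a+A_i,b+B_i)$. As $i$ increases, these representations gain positive
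terms and lose negative terms.

Suppose $a<a_m$ for some $m$. Then $a+A_m\le s-1$, so there is a multiset
$G$ of $s-1$ points containing the nodes of the positive terms of $p_m'$.
It follows that $2G$ is a witness for each of $p_0',\dots,p_m'$. By (ii) it
is high at $t_0$, and then by (i) it is high at $t_1,\dots,t_{m+1}$ in
succession. By (ii), $m\ne K$.

Suppose $b<b_m$ for some $m$. In the same way, there is a multiset $H$ of
$s-1$ points containing the nodes of the negative terms of $p_m'$, and $2H$
is a witness for each of $p_m',\dots,p_K'$. It is low at
$t_{K+1},\dots,t_m$ in succession, and $m\ne0$.

If both inequalities held for the same $m$, then Lemma \ref{L:path} would
give a path of witnesses for $p_m'$, starting at one which is high at
$t_{m+1}$ and ending at one which is low at $t_m$. This contradicts (i),
because the two alternatives there define disjoint open subsets of $\mz$.

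We have shown that $a\ge a_K$, that $b\ge b_0$, and that $a<a_m$ implies
$b\ge b_m$. Let $i$ be the least index with $a\ge a_i$. If $i=0$, we are
done. Otherwise $a_i\le a<a_{i-1}$, so the $i$-th step lowers the first
coordinate, and $b\ge b_{i-1}=b_i$.
\end{proof}

\begin{proposition}\label{P:upper}
If $R$ is sufficiently large, then $(a_i,b_i)\in\mb(p)$ for $0\le i\le K$.
\end{proposition}

\begin{proof}
Fix $i$, and put $\tau=Rt_i$, $\hat p=T_\tau p$ and $q=T_\tau p_i$. By
\eqref{E:limits}, $q\to\kappa_iX_0$ as $R\to\infty$. By \eqref{E:link},
\begin{equation}\label{E:hat}
\hat p=q+w\sum_{u\in\cu}P(u)-w\sum_{v\in\cv}P(v),
\end{equation}
where $\cu\subseteq\{R,R^3,R^5,\dots\}$ has $B_i$ elements and
$\cv\subseteq\{R^{-1},R^{-3},\dots\}$ has $A_i$ elements. We first write
$\hat p$ as a combination of $a_i+b_i$ powers, and then determine the signs.

Identify $f\in F_{2,2s}$ with the Laurent polynomial $t^{-M}f(1,t)$, whose
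exponents run from $-M$ to $N$. Then $[X_j,f]$ is its coefficient of $t^j$,
and $[P(u),f]$ is its value at $u$. By \eqref{E:room}, the integers
$M'=M-2A_i$ and $N'=N-2B_i$ are positive. Let
\[
C(t)=t^{-M'}(t+\ga)\prod_{k=1}^{M'+N'-1}(t-k).
\]
The coefficients of the last product alternate strictly in sign, so we may
choose $\ga>0$ to make the constant term of $C$ vanish. Note that
$|C(t)|\to\infty$ both as $t\to\infty$ and as $t\to0$. Choose $\de>0$ and
$L>1$, independent of $R$, so that for $|z|\le\de$ the function $C+z$ has
$M'+N'$ distinct real zeros, all with $1/L\le|t|\le L$.

Take parameters $z\in[-\de,\de]$ and $\xi_e\in[\frac12,2]$, one for each
$e\in\cu\cup\cv$, and let
\[
\begin{aligned}
h(t)&=(C(t)+z)\prod_{u\in\cu}\Bigl(1-\frac{\xi_ut}u\Bigr)
\prod_{v\in\cv}\Bigl(1-\frac{\xi_vv}t\Bigr),\\
g(t)&=\prod_{u\in\cu}\Bigl(1-\frac tu\Bigr)
\prod_{v\in\cv}\Bigl(1-\frac vt\Bigr).
\end{aligned}
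\]
For large $R$, the function $h$ has $M'+N'+A_i+B_i=a_i+b_i$ distinct
non-zero real zeros. Its exponents run from $-M+A_i$ to $N-B_i$. Hence the
elements of $F_{2,2s}$ which vanish at these zeros are the products $hf$
with $f$ in the span $W$ of $t^{-A_i},\dots,t^{B_i}$. For $e\in\cu\cup\cv$,
let $g_e$ be $g$ with the factor that vanishes at $e$ removed. Evaluation
on $\cu\cup\cv$ shows that $g$ and the $g_e$ are independent, so they form
a basis of $W$. By Theorem \ref{T:syl}, $\hat p$ is a combination of powers
with nodes at the zeros of $h$, provided that
\begin{equation}\label{E:system}
[\hat p,hg]=0,\qquad[\hat p,hg_e]=0\quad(e\in\cu\cup\cv).
\end{equation}

We solve \eqref{E:system} by Theorem \ref{T:PM}. The limits below are taken
as $R\to\infty$, and are uniform in the parameters. Each of $hg$ and $hg_e$
tends coefficientwise to $C+z$. Since $g$ vanishes on $\cu\cup\cv$,
\[
[\hat p,hg]=[q,hg]\to\kappa_iz.
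\]
So for large $R$ this function is positive on the face $z=\de$ and negative
on the face $z=-\de$. Next, \eqref{E:hat} gives
\[
[\hat p,hg_e]=[q,hg_e]\pm w\,h(e)g_e(e)
=[q,hg_e]\pm w(1-\xi_e)(C(e)+z)\,\Pi_e,
\]
with the sign $+$ for $e\in\cu$ and $-$ for $e\in\cv$. Here $\Pi_e$ is a
product of fewer than $K$ factors $(1-\xi\theta)(1-\theta)$, in which
$\xi\in[\frac12,2]$ and either $0<\theta\le R^{-2}$ or $\theta\ge R^2$. For
large $R$, each such factor is at least $\frac12$. The term $[q,hg_e]$ is
bounded, while $|C(e)|\to\infty$. So for large $R$, the function
$[\hat p,hg_e]$ is positive on one of the faces $\xi_e=\frac12$, $\xi_e=2$
and negative on the other. Thus \eqref{E:system} has a solution.

We have written $\hat p$ as a combination of $a_i+b_i$ powers with distinct
nodes, where for the moment a coefficient might be zero. By \eqref{E:hat},
adjoining the $B_i$ negative terms $-wP(u)$ and the $A_i$ positive terms
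$wP(v)$ writes $q$ as a sum of $2s$ terms. For large $R$, exactly $2A_i$ of
these terms have nodes with $|\zeta|<1/L$, and exactly $2B_i$ have nodes
with $|\zeta|>L$. Arrange the terms in the cyclic order of their nodes,
breaking ties arbitrarily. We claim that their coefficients alternate
strictly in sign.

If not, two consecutive terms have coefficients with $\la\la'\ge0$. Let $Z$
consist of the nodes of the other $2s-2$ terms. Then $f_Z$ has no zero in
the interior of the arc between the two omitted nodes, so it does not take
opposite signs at them. By \eqref{E:diff}, $Z$ is a witness for $q$. By
\eqref{E:room}, $Z$ is neither low at $1/L$ nor high at $L$. But every
witness for $\kappa_iX_0$ has one of these two properties, and by Lemma
\ref{L:compact} so does every witness for $q$ when $R$ is large. This
proves the claim.

Therefore $s$ of the $2s$ terms are positive and $s$ are negative. Removing
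the adjoined terms leaves an honest representation of $\hat p$ with badge
$(s-A_i,s-B_i)=(a_i,b_i)$, and $\mb(\hat p)=\mb(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We begin with necessity. If $\ms(p)$ is a singleton, then Theorem
\ref{T:box} puts it in one of the three cases. Otherwise, $a_*$ and $b_*$
belong to different signatures, and $a_*+b_*\ge s+1$ by Lemma \ref{L:two}.
The same lemma shows that a badge $(s+1,0)$ or $(0,s+1)$ lies below all
other badges of the form, so neither of these occurs. By Theorem
\ref{T:box}, we are in case (3).

Conversely, in cases (1) and (2), take any honest representation with the
required badge $(a,b)$. By Lemma \ref{L:two}, every other badge $(c,d)$ of
the same form has $c\ge s+1-b\ge a$ and $d\ge s+1-a\ge b$. So $(a,b)$ is
the only signature. In case (2), this applies to all nearby forms as well,
by Lemma \ref{L:open}. In case (1), the forms lie in a polynomial image of
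$\mathbb R^{2(a+b)}$, and $2(a+b)<\dim F_{2,2s}$, so they fill no open set.

In case (3), fix $R$ large enough for Propositions \ref{P:lower} and
\ref{P:upper}. Since $a_i+b_i\ge a_*+b_*\ge s+1$, Lemma \ref{L:open} shows
that every $p'$ near $p$ has all the badges $(a_i,b_i)$. By Proposition
\ref{P:lower}, each badge of $p'$ lies above one of these. Hence $\ms(p')$
is the set of minimal points of the staircase, which is $\ms$.
\end{proof}

\section{Badges, and forms in more variables}

The signatures of a binary form determine all of its badges, so Theorem
\ref{T:main} also classifies the sets $\mb(p)$.

\begin{theorem}\label{T:badges}
Let $p\in F_{2,2s}$. If $p$ has length at least $s+1$, then $\mb(p)$
consists of all pairs which lie above a signature of $p$. Otherwise $p$ has
a single signature $(a,b)$, and
\[
\mb(p)=\{(a,b)\}\cup\{(c,d):c\ge s+1-b,\ d\ge s+1-a\}.
\]
\end{theorem}

\begin{proof}
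The first statement follows from Lemma \ref{L:open}. In the second, the
signature is unique by Theorem \ref{T:main}. Put $\rho=a+b\le s$ and
$r=2s+2-\rho$. It suffices to find a second honest representation with at
most $r$ terms. Indeed, Lemma \ref{L:two} forces its badge to be
$(s+1-b,s+1-a)$ and excludes all pairs not listed, and Lemma \ref{L:open}
supplies the rest.

If $\rho=0$, use a linear relation among $2s+2$ powers with distinct nodes.
Otherwise, let $g$ be a non-zero form of degree $\rho$ vanishing at the
nodes of the shortest representation. Consider the $h\in F_{2,r}$ such that
$p$ is orthogonal to all multiples of $h$ in $F_{2,2s}$. This imposes
$\rho-1$ linear conditions on $h$. The multiples of $g$ satisfy them and
have codimension $\rho$, so there is a solution $h_1$ not divisible by $g$.
Let $h_0\in F_{2,r}$ be a multiple of $g$ with $r$ distinct zeros in
$\mathbb P$. For small $\de\ne0$, the solution $h_0+\de h_1$ also has $r$
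distinct zeros in $\mathbb P$, and they do not include all the zeros of
$g$. Theorem \ref{T:syl} gives the second representation.
\end{proof}

We can also decide when the Law of Inertia holds in any number of
variables.

\begin{theorem}\label{T:nary}
Every form in $F_{n,2s}$ has a unique signature if and only if $n=1$, $s=1$
or $(n,2s)=(2,4)$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, the case $s=1$ is Sylvester's, and the case
$(2,4)$ is \cite[Thm.~4.1]{R2}. Regarding a form as a form in more
variables does not change its signatures, since the new variables may be
set to zero in any representation. By Corollary \ref{C:count}(2), it
remains only to find a ternary quartic with two signatures.

We use the classical passage from binary octics to ternary quartics by way
of a conic. The inner product on $F_{3,4}$ satisfies
$[(\al\cdot x)^4,f]=f(\al)$. For $p\in F_{2,8}$, define
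$\tilde p\in F_{3,4}$ by
\[
[\tilde p,f]=[p,f(x^2,xy,y^2)]\qquad(f\in F_{3,4}).
\]
The map $p\mapsto\tilde p$ is linear and injective, and it sends
$(\al x+\be y)^8$ to $(\al^2x_1+\al\be x_2+\be^2x_3)^4$. By Theorem
\ref{T:main}, we have $\ms(p)=\{(2,4),(3,3)\}$ on a non-empty open set of
octics. The determinant of the catalecticant bilinear form
$(f,g)\mapsto[p,fg]$ on $F_{2,4}$ is a non-zero polynomial in $p$, so we
may choose such a $p$ for which this bilinear form is non-degenerate. Then
$(2,4),(3,3)\in\mb(\tilde p)$, and both are signatures unless $\tilde p$
has length at most five.

Suppose that $\tilde p$ is a combination of at most five powers
$(\ga_j\cdot x)^4$, $\ga_j\in\mathbb R^3$. Some non-zero $f\in F_{3,2}$
vanishes at all the $\ga_j$, so $[\tilde p,fg]=0$ for all $g\in F_{3,2}$.
By non-degeneracy, $f(x^2,xy,y^2)=0$, and so $f$ is a multiple of
$x_1x_3-x_2^2$. Each $\ga_j$ therefore has the shape
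$\pm(\al^2,\al\be,\be^2)$ with $\al,\be$ real. By injectivity, $p$ has
length at most five, a contradiction.
\end{proof}

\section{Open Questions}

The constants $\ep$, $w$ and $R$ in section four come from compactness
arguments. Is there a simple explicit form with $\lceil s/2\rceil$
signatures in each degree $2s$? How many connected components has the
interior of the set of forms with a given $\ms$, and which of the $2^s+1$
regions border one another? In three or more variables we have shown only
that uniqueness fails, and the analogue of Theorem \ref{T:main} is left
open even for $F_{3,4}$. Nor have we treated the question in \cite{R2} of
how a signature can jump along a convergent sequence of forms.

\end{document}
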